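\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\B{\mathfrak B}
\newcommand\C{\mathfrak C}
\newcommand\K{\mathfrak K}
\newcommand\M{\mathfrak M}
\newcommand\Val{\mathbf V}
\newcommand\real{\mathbb R}
\newcommand\nat{\mathbb N}
\newcommand\Rp{\mathbb R_+}
\newcommand\creal{\overline{\mathbb R}_+}
\newcommand\rast{\circledast}
\newcommand\upc{{\uparrow}}
\newcommand\dc{{\downarrow}}
\newcommand\diff{\smallsetminus}
\newcommand\env{\check\Lambda}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
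\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cone}{cone}

\title{Barycenters without Joint Continuity or Linear Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A barycenter of a continuous valuation is a point at which every affine lower semicontinuous map takes its mean value. Goubault-Larrecq showed that probability valuations have barycenters on every compact, sober, linearly separated, locally convex-compact topological barycentric algebra. We remove joint continuity and linear separation from this theorem: barycenters exist on every compact, sober, locally compact, weakly locally convex \emph{semitopological} barycentric algebra. The same holds for subprobability valuations on pointed algebras and for all continuous valuations on cones. The barycenter we build is canonical. It depends continuously on the valuation exactly when the algebra is topological, and linear separation is then automatic. None of the four remaining assumptions can be dropped. In particular, we construct a compact metrizable barycentric algebra and a stably compact cone, both topological and linearly separated, that carry a probability valuation with no barycenter.

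MSC classification [2020]: 52A01, 46A55, 52A07.
\end{abstract}

\section{Introduction}

A Radon probability measure on a compact convex subset of a Hausdorff locally convex space has a barycenter \cite[Section~26]{Choquet}. Outside the Hausdorff setting, convex sets give way to the cones of Heckmann \cite{Heckmann} and Keimel \cite{Keimel}, and more generally to barycentric algebras, while measures give way to continuous valuations. Barycenters were defined in that setting by Cohen, Escard\'o and Keimel \cite{CEK}, and studied by Goubault-Larrecq and Jia \cite{GLJ19}. The latter authors proved that they exist on locally convex, locally convex-compact, sober topological cones \cite{GLJ24}. The most general existence theorem we know of in the literature is Goubault-Larrecq's \cite[Section~10.3]{GL}, on what he calls convenient barycentric algebras. It is recalled below as Theorem~\ref{thm:GL}.

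Both existence proofs go through the space of convex compact saturated subsets. They need joint continuity of the operations in order to add compact sets, and linear separation in order to return from sets to points. Hence they do not reach semitopological algebras, whose operations are only separately continuous, although those are the subject of \cite{GL}.

We show that neither assumption is needed. On a compact semitopological barycentric algebra, barycenters exist as soon as the space is sober, locally compact and weakly locally convex (Theorem~\ref{thm:main}). The idea is to test a valuation against \emph{all} monotonic affine maps, through their lower semicontinuous envelopes. There are always enough such maps. They cut out a closed convex set of points lying below the valuation. We prove that this set is irreducible, and sobriety provides its largest element, which is the barycenter.

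The next question is whether local convexity can go as well. It plays no role in the existence part of the classical theorem, once continuous affine maps separate points. For lower semicontinuous affine maps the answer is no, even on a linearly separated, compact metrizable, topological algebra (Theorem~\ref{thm:counter}). A variant of the construction is a stably compact topological cone that is not weakly locally convex; whether every topological cone is weakly locally convex was asked in \cite[Section~6.4]{GL}. Together with three easier examples, this shows that each assumption of Theorem~\ref{thm:main} is needed.

Several ideas are borrowed. Our separation theorem is in the line of the Stone-Kakutani theorem and of the sandwich theorems of Roth \cite{Roth} and Keimel \cite{Keimel}. The irreducibility argument is modeled on Mazur's theorem on weak closures of convex sets. For compact convex subsets of Hausdorff topological vector spaces, the fact that weak local convexity implies linear separation is due to Lawson \cite{Lawson} and Roberts \cite{Roberts78}. The counterexample is inspired by Roberts' compact convex sets \cite{Roberts77}, and rests on the almost additivity of entropy, as do the spaces of Ribe \cite{Ribe} and Kalton \cite{Kalton}.

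\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation and lists the results we quote. We prove a separation theorem in Section~\ref{sec:sep}, and use it in Section~\ref{sec:strong} to build what we call strong barycenters. Section~\ref{sec:topo} deals with the special case of topological algebras. The existence theorem and the counterexamples are in Section~\ref{sec:main}. The verifications for the main counterexample are in Appendix~\ref{app}.

\section{Preliminaries}
\label{sec:prelim}

Our terminology is that of \cite{GL}, and of \cite{GL13} for topology. We write $\leq$ for the specialization preordering, $\upc A$ and $\dc A$ for upward and downward closures, and \emph{saturated} for upwards-closed. Compactness does not include any separation axiom, and \emph{locally compact} means that each point has a base of compact neighborhoods. A space is \emph{sober} if each irreducible closed set is $\dc x$ for a unique $x$. We let $\creal=[0,\infty]$, with $0\cdot\infty=0$.

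A \emph{barycentric algebra} is a set $\B$ with operations $+_a$, $a\in[0,1]$, that obey the laws of the convex combinations $ax+(1-a)y$. It is a convex subset of a cone $\cone(\B)$ whose non-zero elements are the formal products $rz$, with $r>0$ and $z\in\B$, added by
\[
rz+r'z'=(r+r')\,(z+_{r/(r+r')}z')
\]
\cite[Section~3.1]{GL}. We put $[rz]=z$. Finite convex combinations $\sum_j a_jz_j$, with $\vec a$ in the standard simplex $\Delta_m$, can be computed in $\cone(\B)$, and affine maps preserve them.

With a topology, $\B$ is \emph{semitopological} if $(x,a,y)\mapsto x+_ay$ is separately continuous, and \emph{topological} if it is jointly continuous; here $[0,1]$ has its metric topology. In both cases each $+_a$ is monotonic, and $\cl A$, $\upc A$ and $\dc A$ are convex whenever $A$ is \cite[Section~5]{GL}. We say that $\B$ is \emph{weakly locally convex} (resp.\ \emph{locally convex}, \emph{locally convex-compact}) if each point has a base of convex (resp.\ convex open, convex compact) neighborhoods. It is \emph{linearly separated} if, whenever $x\not\leq y$, we have $\Lambda(x)>\Lambda(y)$ for some affine lower semicontinuous $\Lambda\colon\B\to\creal$. It is \emph{convenient} if it is topological, sober, locally convex-compact and linearly separated.

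We call $\B$ \emph{pointed} if it has a distinguished least element $\bot$. It is then compact. An affine map between pointed algebras is \emph{linear} if it preserves $\bot$. A \emph{semitopological cone} is a cone whose addition and scalar multiplication are separately continuous, $\Rp$ having its Scott topology. It is a pointed semitopological barycentric algebra with $\bot=0$, and the words ``linear'' and ``topological'' mean the same for it in either capacity \cite[Sections~3.3, 4.1]{GL}.

A \emph{continuous valuation} is a strict, modular, Scott-continuous map $\nu$ from the open sets to $\creal$. For lower semicontinuous $h\geq0$, the integral $\int h\,d\nu=\int_0^\infty\nu(h>t)\,dt$ is linear and Scott-continuous in $h$ and in $\nu$. The spaces $\Val X$, $\Val_{\leq1}X$ and $\Val_1X$ of continuous, subprobability and probability valuations are ordered pointwise, and have the coarsest topology that makes each $\nu\mapsto\int h\,d\nu$ lower semicontinuous.

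We treat three cases together. The symbol $\rast$ stands for ``$1$'', for ``$\leq1$'', or for nothing. A \emph{$\rast$-algebra} is, respectively, a non-empty compact semitopological barycentric algebra, a pointed semitopological barycentric algebra, or a semitopological cone. Every $\rast$-algebra is a $1$-algebra. A \emph{test map} on a $\rast$-algebra $\B$ is a monotonic map $\Lambda\colon\B\to\creal$ that is affine in the first case and linear in the other two. No continuity is required. A \emph{barycenter} of $\nu\in\Val_\rast\B$ is a point $x$ such that $\Lambda(x)=\int\Lambda\,d\nu$ for all lower semicontinuous test maps $\Lambda$ \cite[Section~10.1]{GL}.

\begin{fact}\label{fact}
\begin{enumerate}
\item A probability valuation on a locally compact sober space extends to a Borel probability measure \cite[Theorem~1]{dBGLJL}.
\item Every continuous valuation is the supremum of a directed family of bounded ones \cite[Theorem~4.2]{Heckmann}.
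\item In a sober space, directed suprema exist, open sets are Scott-open, and filtered intersections of compact saturated sets are compact \cite[Chapter~8]{GL13}.
\item On a topological barycentric algebra, $(\vec a,\vec z)\mapsto\sum_ja_jz_j$ is continuous from $\Delta_m\times\B^m$ to $\B$ \cite[Section~3.5]{GL}.
\end{enumerate}
\end{fact}

\begin{theorem}[Goubault-Larrecq {\cite[Section~10.3]{GL}}]\label{thm:GL}
On a convenient $\rast$-algebra $\B$, each $\nu\in\Val_\rast\B$ has a unique barycenter, which depends continuously on $\nu$.
\end{theorem}

We will use Theorem~\ref{thm:GL} only once, for the continuity claim of Theorem~\ref{thm:main}.

\section{Separation by discontinuous affine maps}
\label{sec:sep}

\subsection{Lower semicontinuous envelopes}

The largest lower semicontinuous map below $\Lambda$ is
\[
\env(z)=\sup\{\inf\nolimits_U\Lambda\mid U\text{ open},\ z\in U\}.
\]
The following is a case of a lemma of \cite[Section~7.2]{GL}.

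\begin{lemma}\label{lem:env}
For every test map $\Lambda$, the map $\env$ is convex. If $\Lambda$ is linear then $\env(\bot)=0$, and if in addition $\B$ is a cone then $\env$ is positively homogeneous.
\end{lemma}
\begin{proof}
Let $0<a<1$, $\env(x)<r$, $\env(y)<s$, and let $U$ be an open neighborhood of $x+_ay$. By separate continuity, there is an $x'$ with $\Lambda(x')<r$ and $x'+_ay\in U$, and then a $y'$ with $\Lambda(y')<s$ and $x'+_ay'\in U$. Hence $\inf_U\Lambda<ar+(1-a)s$, which gives convexity. The other claims hold because $\env\leq\Lambda$, and because multiplication by a positive scalar is a homeomorphism of a cone.
\end{proof}

\subsection{A separation theorem}

\begin{proposition}\label{prop:sep}
Let $\B$ be a $\rast$-algebra, $C$ a convex saturated subset, and $G$ a non-empty convex subset disjoint from $C$. There are a test map $\Lambda$ and a number $c\in\Rp$ such that $\Lambda\leq c$ on $G$ and $\env>c$ on $\inte C$. If $C$ is open, $\Lambda$ can be chosen lower semicontinuous.
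\end{proposition}
\begin{proof}
It is enough to find a monotonic affine $\Lambda$. Indeed, in the pointed cases we then have $\Lambda(\bot)\leq c<\infty$, and we subtract $\Lambda(\bot)$ from $\Lambda$ and from $c$. All sums and scalar multiples in this proof are formed in $\cone(\B)$.

By Zorn's Lemma, $G$ is included in a maximal convex set $G'$ disjoint from $C$. By maximality $G'=\dc G'$, and $G'$ is closed if $C$ is open. So $H=\B\diff G'$ is saturated, contains $C$, and is open if $C$ is.

We claim that $H$ is convex. Suppose that $y_1,y_2\in H$ and $y_1+_ay_2\in G'$, with $0<a<1$. By maximality, $C$ contains points $c_i=y_i+_{b_i}g_i$ with $g_i\in G'$, and necessarily $b_i>0$. The point $[\frac a{b_1}c_1+\frac{1-a}{b_2}c_2]$ is in $C$. It is also a convex combination of $y_1+_ay_2$, $g_1$ and $g_2$, so it is in $G'$, a contradiction.

Call a non-zero $w\in\cone(\B)$ \emph{high} if $[w]\in H$, and \emph{low} otherwise. Each of the two classes is closed under sums and positive multiples.

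\emph{Case 1: $su+b$ is high for all $u\in\inte H$, $b\in\B\diff H$ and $s>0$.} Let $I$ be the set of points $z$ such that $sz+b$ is high for all $s>0$ and all $b\in\B$. Then $I$ is saturated and $\inte H\subseteq I\subseteq H$; for the second inclusion, take $b=z$. Let $0<a<1$. If $z\in I$, then
\[
s(z+_az')+b=saz+\big(s(1-a)z'+b\big)
\]
is high for all $z'$, $s$, $b$, so $z+_az'\in I$. If $z,z'\notin I$, there are low elements $sz+b$ and $s'z'+b'$. Then $\frac as(sz+b)+\frac{1-a}{s'}(s'z'+b')$ is low and has the form $(z+_az')+rb''$ with $r>0$, so $z+_az'\notin I$. Hence $\Lambda=\infty\cdot\chi_I$ is affine, and it fits with $c=0$. If $H$ is open then $I=H$, and $\Lambda$ is lower semicontinuous.

\emph{Case 2: $su+b$ is low for some $u\in\inte H$, $b\in\B\diff H$ and $s>0$.} Fix $u$ and $b$. The set of numbers $s\geq0$ such that $su+b$ is high is upwards-closed. It contains all large $s$, by continuity of $a\mapsto u+_ab$ at $a=1$. So its infimum $\alpha$ satisfies $0<\alpha<\infty$. Put $v=\alpha u$. Then $sv+tb$ is high if $s>t\geq0$, and low if $t>s\geq0$. For $z\in\B$, define
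\[
g(z)=\sup\{t-s\mid s,t\geq0,\ z+sv+tb\text{ is high}\}.
\]
By definition, $z+sv+tb$ is low if $t-s>g(z)$. We claim:
\begin{equation}\label{eq:high}
z+sv+tb\text{ is high if }t-s<g(z).
\end{equation}
Indeed, some $z+s'v+t'b$ with $t'-s'>t-s$ is high. Choose $S$ and $T$ larger than $s,s',t,t'$, with $t-s<T-S<t'-s'$. Adding the high element $(S-s')v+(T-t')b$ shows that $z+Sv+Tb$ is high. Since $(S-s)v+(T-t)b$ is low, $z+sv+tb$ cannot be low.

For fixed $s$ and $t$, the map $z\mapsto[z+sv+tb]$ is continuous. So $g$ is monotonic, and the set $O_{s,t}=\{z\mid[z+sv+tb]\in\inte H\}$ is open. We have $g\geq t-s$ on $O_{s,t}$. Continuity in the scalar shows that the sets $O_{s,0}$ cover $\B$, and that the sets $O_{0,t}$ with $t>0$ cover $\inte H$. Since $\B$ is compact, $g\geq-c$ for some $c\in\Rp$. Let $\Lambda=g+c$. Then $\env>c$ on $\inte H$. Also $\Lambda\leq c$ on $G$, by (\ref{eq:high}) with $s=t=0$. If $H$ is open, then $\{g>d\}=\bigcup_{t-s>d}O_{s,t}$, so $\Lambda$ is lower semicontinuous.

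It remains to see that $g$ is affine. Let $0<a<1$, let $d_1,d_2\in\real$, and write $d_i=t_i-s_i$ with $s_i,t_i\geq0$. Consider
\[
a(z_1+s_1v+t_1b)+(1-a)(z_2+s_2v+t_2b).
\]
If $d_i<g(z_i)$ for both $i$, this element is high by (\ref{eq:high}), so $g(z_1+_az_2)\geq ad_1+(1-a)d_2$. If $d_i>g(z_i)$ for both $i$, it is low, so $g(z_1+_az_2)\leq ad_1+(1-a)d_2$ by (\ref{eq:high}). As $g>-\infty$, these two implications give $g(z_1+_az_2)=ag(z_1)+(1-a)g(z_2)$, infinite values included.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $\B$ be a weakly locally convex $\rast$-algebra, $G$ a non-empty convex subset, and $x\notin\cl G$. There is a test map $\Lambda$ such that $\env(x)>\sup_G\Lambda$. If $\B$ is locally convex, then it is linearly separated.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:sep} to the saturation $C$ of a convex neighborhood of $x$ included in $\B\diff\cl G$. For the last claim, let $x\not\leq y$, and take $G=\dc y$ and $C$ open.
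\end{proof}

\section{Strong barycenters}
\label{sec:strong}

\subsection{Definition and uniqueness}

\begin{definition}[Strong barycenter]\label{def:strong}
Let $\B$ be a $\rast$-algebra and $\nu\in\Val_\rast\B$. A point $x$ is a \emph{strong barycenter} of $\nu$ if
\[
\env(x)\ \leq\ \int\env\,d\nu\ \leq\ \Lambda(x)\qquad\text{for every test map }\Lambda.
\]
\end{definition}

When $\Lambda$ is lower semicontinuous we have $\env=\Lambda$, so a strong barycenter is a barycenter.

\begin{lemma}\label{lem:unique}
Let $\B$ be a weakly locally convex $\rast$-algebra, and let $x$, $x'$ be strong barycenters of $\nu$, $\nu'$. If $\nu\leq\nu'$ then $x\leq x'$. In particular, strong barycenters are unique if $\B$ is $T_0$.
\end{lemma}
\begin{proof}
Otherwise Corollary~\ref{cor:sep}, with $G=\dc x'$, gives a test map such that $\env(x)>\Lambda(x')$. But $\env(x)\leq\int\env\,d\nu\leq\int\env\,d\nu'\leq\Lambda(x')$.
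\end{proof}

\subsection{An existence criterion}

For $\nu\in\Val_\rast\B$, let
\[
D_\nu=\Big\{z\in\B\ \Big|\ \env(z)\leq\int\env\,d\nu\text{ for every test map }\Lambda\Big\}.
\]
This set is closed, and it is convex by Lemma~\ref{lem:env}. A \emph{$\nu$-window} is a set of the form
\[
\{z\in\B\mid\Lambda_1(z)>r_1,\ \ldots,\ \Lambda_n(z)>r_n\},
\]
where $n\geq0$, the $\Lambda_i$ are test maps, and the $r_i$ are real numbers with $r_i<\int\env_i\,d\nu$. Windows are convex and saturated, and finite intersections of windows are windows. The strong barycenters of $\nu$ are exactly the points of $D_\nu$ that lie in all $\nu$-windows.

\begin{proposition}\label{prop:crit}
Let $\B$ be a sober, weakly locally convex $\rast$-algebra. A valuation $\nu\in\Val_\rast\B$ has a strong barycenter if and only if $D_\nu$ meets every $\nu$-window.
\end{proposition}
\begin{proof}
Necessity is clear. For sufficiency, call a convex set \emph{large} if it meets every $\nu$-window. Large sets are non-empty, and we claim:
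\begin{equation}\label{eq:large}
D_\nu\subseteq\cl G\quad\text{for every large convex set }G.
\end{equation}
Suppose that $z\in D_\nu\diff\cl G$. By Corollary~\ref{cor:sep} there is a test map $\Lambda$ such that $r=\sup_G\Lambda$ satisfies $r<\env(z)\leq\int\env\,d\nu$. Then $\{\Lambda>r\}$ is a $\nu$-window that misses $G$, which is impossible.

We now assume that $D_\nu$ is large, and we show that it is irreducible. Let $U$ and $U'$ be open sets that meet $D_\nu$. Pick $z\in U\cap D_\nu$ and a convex neighborhood $C\subseteq U$ of $z$. For each $\nu$-window $W$, the convex set $D_\nu\cap W$ is large. By (\ref{eq:large}) its closure contains $z$, so it meets $C$. This says that the convex set $C\cap D_\nu$ is large. By (\ref{eq:large}) again, its closure contains $D_\nu$, hence meets $U'$. Therefore $U'$ meets $C\cap D_\nu$, and $U\cap U'\cap D_\nu\neq\emptyset$.

By sobriety, $D_\nu=\dc x$ for some $x$. Each $\nu$-window is saturated and meets $\dc x$, so it contains $x$. Hence $x$ is a strong barycenter of $\nu$.
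\end{proof}

\subsection{Local compactness}

We verify the criterion by cutting the valuation into pieces, each of which is carried by a convex subset of a compact set. Compact sets are never added to one another.

\begin{lemma}\label{lem:below}
Let $\B$ be a $1$-algebra, and $m$ a Borel probability measure on $\B$, concentrated on a Borel set $E$. If $\conv E$ is included in a compact set $K$, there is a point $z\in K$ such that $\env(z)\leq\int\env\,dm$ for every test map $\Lambda$.
\end{lemma}
\begin{proof}
Only the test maps with $\int\env\,dm<\infty$ impose a condition. Take finitely many of them, $\Lambda_1,\ldots,\Lambda_n$, and $\epsilon>0$. The map $f=(\env_1,\ldots,\env_n)$ takes values in $\real^n$ on a set $E'\subseteq E$ of full measure. Its mean lies in the closed convex hull of $f[E']$. So there is a finite convex combination $\sum_ja_jf(t_j)$, with $t_j\in E'$, within $\epsilon$ of that mean in each coordinate. By Lemma~\ref{lem:env}, the point $z=\sum_ja_jt_j$ of $K$ satisfies $\env_i(z)\leq\int\env_i\,dm+\epsilon$ for all $i$.

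Hence the closed sets $\{\env\leq\int\env\,dm+\epsilon\}$, with $\Lambda$ and $\epsilon$ varying, have the finite intersection property on $K$. By compactness they have a common point in $K$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\B$ be a sober, locally compact, weakly locally convex $\rast$-algebra. Every $\nu\in\Val_\rast\B$ has a strong barycenter.
\end{proposition}
\begin{proof}
\emph{Probability valuations.} Let $\rast$ be ``$1$''. Extend $\nu$ to a Borel measure $\mu$, by Fact~\ref{fact}, item~1. Given a $\nu$-window $W=\bigcap_{i=1}^n\{\Lambda_i>r_i\}$, we look for a point of $D_\nu\cap W$.

Each $\env_i$ is an increasing supremum of lower semicontinuous maps with finitely many values, all in $\Rp$. So we can choose such maps $h_i\leq\env_i$ with $\int h_i\,d\mu>r_i$. Choose $\delta>0$ so that
\begin{equation}\label{eq:delta}
\int h_i\,d\mu-\delta\max h_i>r_i\qquad(1\leq i\leq n).
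\end{equation}
Let $h=(h_1,\ldots,h_n)$. For $t\in\B$, the set of points $u$ such that $h_i(u)\geq h_i(t)$ for all $i$ is an open neighborhood of $t$. It contains a compact neighborhood $K_t$ of $t$, and $K_t$ contains a convex neighborhood $C_t$ of $t$.

For each of the finitely many values $p$ of $h$, the open sets $\inte C_t$ with $h(t)=p$ cover $\{h=p\}$. Since $\nu$ is Scott-continuous, finitely many of them cover all of $\{h=p\}$ but a set of arbitrarily small measure. Therefore there are a Borel partition $E_0,E_1,\ldots,E_m$ of $\B$ and points $t_1,\ldots,t_m$ such that
\[
\mu(E_0)<\delta,\qquad E_j\subseteq C_{t_j}\cap\{h=h(t_j)\}\quad(j\geq1).
\]
For each $j$ with $\mu(E_j)>0$, apply Lemma~\ref{lem:below} to the normalized restriction of $\mu$ to $E_j$, with $K=K_{t_j}$ if $j\geq1$ and $K=\B$ if $j=0$. Call $z_j$ the resulting point, and let $z=\sum_j\mu(E_j)z_j$. Cells of measure zero are omitted from this sum and from the next ones. For every test map $\Lambda$,
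\[
\env(z)\leq\sum_j\mu(E_j)\env(z_j)\leq\sum_j\int_{E_j}\env\,d\mu=\int\env\,d\nu,
\]
so $z\in D_\nu$. For $j\geq1$ we have $\Lambda_i(z_j)\geq h_i(z_j)\geq h_i(t_j)$, since $z_j\in K_{t_j}$. As $\Lambda_i$ is affine, (\ref{eq:delta}) yields
\[
\Lambda_i(z)\geq\sum_{j\geq1}\mu(E_j)h_i(t_j)=\int_{\B\diff E_0}h_i\,d\mu>r_i.
\]
So $z\in W$, and Proposition~\ref{prop:crit} applies.

\emph{Subprobability valuations.} Let $\B$ be pointed. By the first case, $\nu+(1-\nu(\B))\delta_\bot$ has a strong barycenter. This is a strong barycenter of $\nu$, because $\env(\bot)=0$ for linear $\Lambda$.

\emph{Cones.} The zero valuation has strong barycenter $0$. If $0<r=\nu(\B)<\infty$ and $x$ is a strong barycenter of $\nu/r$, then $r\cdot x$ is one of $\nu$, by Lemma~\ref{lem:env}. A general $\nu$ is a directed supremum of bounded valuations $\nu_i$, by Fact~\ref{fact}, item~2. Their strong barycenters $x_i$ form a directed family by Lemma~\ref{lem:unique}. By Fact~\ref{fact}, item~3, this family has a supremum $x$, and $\env(x)=\sup_i\env(x_i)$. Then
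\[
\env(x)\leq\sup_i\int\env\,d\nu_i\leq\sup_i\Lambda(x_i)\leq\Lambda(x),
\]
and the second term is $\int\env\,d\nu$.
\end{proof}

\section{Topological barycentric algebras}
\label{sec:topo}

In this section, $\B$ is a sober, locally compact, weakly locally convex $1$-algebra that is also topological. We show that it is convenient.

\begin{lemma}\label{lem:hull}
Let $C$ be convex and saturated, and let $K\subseteq\inte C$ be compact and non-empty. There is a convex compact saturated set $Q$ such that $K\subseteq Q\subseteq C$.
\end{lemma}
\begin{proof}
Call \emph{cover} a finite family $\kappa=(C_j,K_j)_j$ of pairs of non-empty sets $C_j\subseteq K_j$, with $C_j$ convex, $K_j$ compact, and $K\subseteq\bigcup_j\inte C_j$. Put
\[
Y_\kappa=\upc\conv\bigcup_jC_j,\qquad
Z_\kappa=\upc\Big\{\sum_ja_jz_j\ \Big|\ \vec a\text{ in the simplex},\ z_j\in K_j\Big\}.
\]
The set $Y_\kappa$ is convex, and $Z_\kappa$ is compact by Fact~\ref{fact}, item~4. We have $K\subseteq Y_\kappa\subseteq Z_\kappa$, because the $C_j$ are convex.

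Given any family of open sets that covers $K$, local compactness and weak local convexity provide a cover each of whose compact sets lies in a member of that family. In particular there is a cover $\kappa$ with $Z_\kappa\subseteq C$. Also, for any two covers $\kappa$ and $\kappa'$, the family $(\inte C_j\cap\inte C'_{j'})_{j,j'}$ yields a cover $\kappa''$ with $Z_{\kappa''}\subseteq Y_\kappa\cap Y_{\kappa'}$. So the sets $Z_\kappa$ form a filtered family, and $Q=\bigcap_\kappa Z_\kappa=\bigcap_\kappa Y_\kappa$ is both compact and convex.
\end{proof}

\begin{lemma}\label{lem:nbhd}
Let $Q$ be convex and compact, $D$ closed and convex, both non-empty, and $Q\cap D=\emptyset$. There is a convex compact saturated set $Q'$, disjoint from $D$, such that $Q\subseteq\inte Q'$.
\end{lemma}
\begin{proof}
For each $x\in Q$, Corollary~\ref{cor:sep} gives a monotonic affine $\Lambda$ with $\env(x)>c=\sup_D\Lambda$. Replacing $\Lambda$ by $(\Lambda+1)/(c+1)$, we may assume that $c=1$. By compactness there are finitely many such maps $\Lambda_1,\ldots,\Lambda_n$ and a $\delta>0$ such that $\max_i\env_i\geq1+\delta$ on $Q$.

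Let $A$ be the set of vectors $v\in\real^n$ such that, for some $z\in Q$, we have $\env_i(z)\leq v_i$ for all $i$. It is convex by Lemma~\ref{lem:env}, and disjoint from ${]-\infty,1+\delta[}^n$. By separation in $\real^n$, there is a $\lambda\in\Delta_n$ such that $\sum_i\lambda_iv_i\geq1+\delta$ on $A$. Since $A\subseteq\Rp^n$, we can move $\lambda$ slightly inside $\Delta_n$ so that all $\lambda_i$ are positive and $\sum_i\lambda_iv_i>1$ on $A$. Then $\sum_i\lambda_i\env_i>1$ on $Q$, including at the points where some $\env_i$ is infinite.

The set $C=\{\sum_i\lambda_i\Lambda_i>1\}$ is convex, saturated and disjoint from $D$. Its interior contains the open set $\{\sum_i\lambda_i\env_i>1\}$, hence $Q$. By local compactness, $Q$ has a compact neighborhood $K\subseteq\inte C$, to which we apply Lemma~\ref{lem:hull}.
\end{proof}

\begin{proposition}\label{prop:conv}
Every sober, locally compact, weakly locally convex, topological $1$-algebra is convenient.
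\end{proposition}
\begin{proof}
An open neighborhood of a point $x$ contains a convex saturated neighborhood $C$ of $x$, whose interior contains a compact neighborhood $K$ of $x$. So Lemma~\ref{lem:hull} gives local convex-compactness.

For linear separation we use a chain of neighborhoods, an argument that goes back to Lawson (see \cite[Lemma~6.12]{Keimel}). Let $x\not\leq y$. Starting from $Q_0=\upc x$, Lemma~\ref{lem:nbhd} produces convex compact sets $Q_n$, disjoint from $\dc y$, with $Q_n\subseteq\inte Q_{n+1}$. Their union $C$ is convex and open. Proposition~\ref{prop:sep}, with $G=\dc y$, gives an affine lower semicontinuous $\Lambda$ such that $\Lambda(x)>\Lambda(y)$.
\end{proof}

\section{The barycenter existence theorem}
\label{sec:main}

\subsection{Existence, uniqueness and continuity}

\begin{theorem}[Barycenter existence theorem]\label{thm:main}
Let $\B$ be a sober, locally compact, weakly locally convex semitopological barycentric algebra. Assume that $\B$ is compact and non-empty if $\rast$ is ``$1$'', pointed if $\rast$ is ``$\leq1$'', and a semitopological cone if $\rast$ is nothing.
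\begin{enumerate}
\item Every $\nu\in\Val_\rast\B$ has a barycenter. More precisely, it has a unique strong barycenter $\beta(\nu)$.
\item The map $\beta$ is monotonic and affine, and it is linear unless $\rast$ is ``$1$''. We have $\beta(\delta_x)=x$, and $\beta^{-1}(D)$ is closed for every closed convex set $D$.
\item If $\B$ is linearly separated, then $\beta(\nu)$ is the only barycenter of $\nu$. This is the case whenever $\B$ is locally convex or topological.
\item The following are equivalent: \textup{(a)} $\beta$ is continuous; \textup{(b)} $\B$ is topological; \textup{(c)} $\B$ is convenient.
\end{enumerate}
\end{theorem}
\begin{proof}
1. This is Proposition~\ref{prop:exist} and Lemma~\ref{lem:unique}.

2. Monotonicity is Lemma~\ref{lem:unique}. Since $\env$ is convex and $\Lambda$ is affine, $\beta(\nu)+_a\beta(\nu')$ is a strong barycenter of $a\nu+(1-a)\nu'$. Also, $x$ is a strong barycenter of $\delta_x$, and in the pointed cases $\bot$ is one of the zero valuation. The algebraic claims follow by uniqueness. Now let $D$ be non-empty, closed and convex, and let $\beta(\nu)\notin D$. By Corollary~\ref{cor:sep} there is a test map $\Lambda$ with $\env(\beta(\nu))>c=\sup_D\Lambda$. The open set $\{\nu'\mid\int\env\,d\nu'>c\}$ contains $\nu$. Each of its elements $\nu'$ satisfies $\Lambda(\beta(\nu'))>c$, so $\beta(\nu')\notin D$.

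3. Two barycenters of $\nu$ agree on all lower semicontinuous test maps. If $\B$ is linearly separated, those maps separate points; in the pointed cases, subtract $\Lambda(\bot)$ from a separating affine map $\Lambda$. The second sentence follows from Corollary~\ref{cor:sep} and Proposition~\ref{prop:conv}.

4. The map $(x,a,y)\mapsto a\delta_x+(1-a)\delta_y$ is continuous, and its composite with $\beta$ is $(x,a,y)\mapsto x+_ay$. So (a) implies (b). Proposition~\ref{prop:conv} shows that (b) implies (c), and Theorem~\ref{thm:GL} that (c) implies (a).
\end{proof}

Every convenient $\rast$-algebra satisfies the assumptions of Theorem~\ref{thm:main}. The converse fails.

\begin{example}
Let $A=\nat\cup\{p,q\}$, where a set is open if it contains neither $p$ nor $q$, or contains all but finitely many natural numbers. This space is $T_1$, sober and locally compact. Let $L=A\cup\{\bot,\top\}$ be the lattice in which the elements of $A$ are pairwise incomparable. Its open sets are to be $\emptyset$, $L$, and the sets $U\cup\{\top\}$ with $U$ open in $A$. Then $L$ is sober and locally compact. It is a cone with $x+y=x\vee y$, $0\cdot x=\bot$, and $r\cdot x=x$ for $r>0$, and all its saturated subsets are convex.

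For $x\in A$, the inverse image of $U\cup\{\top\}$ under $x\vee\_$ is $L$ if $x\in U$, and $(A\diff\{x\})\cup\{\top\}$ otherwise. So $L$ is a semitopological cone. It is not topological: the pairs $(n,n)$ converge to $(p,q)$, and $p\vee q$ lies in the open set $\{\top\}$, which contains no $n\vee n$. Theorem~\ref{thm:main} applies to $L$, and to the product of $L$ with any convenient cone, while Theorem~\ref{thm:GL} does not.
\end{example}

One question about uniqueness is left open. By Corollary~\ref{cor:sep}, it has a positive answer if weak local convexity implies local convexity, a problem raised in \cite[Section~6.4]{GL}.

\begin{problem}
Is every sober, locally compact, weakly locally convex $1$-algebra linearly separated, even when it is not topological?
\end{problem}

\subsection{The remaining assumptions}

Theorem~\ref{thm:main} assumes sobriety, local compactness, compactness and weak local convexity. We show that existence fails if any one of them is dropped, even for linearly separated topological algebras. The first three cases are easy.

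\begin{example}[Sobriety]
The cone $\Rp$ with its Scott topology is topological, compact, locally convex-compact and linearly separated. The valuation $\sum_{k\geq1}2^{-k}\delta_{2^k}$ has no barycenter, since the identity map has an infinite integral.
\end{example}

\begin{example}[Local compactness]
For every space $X$, the point-continuous valuations on $X$ form a sober, locally convex, linearly separated topological cone. For a suitable $X$, this cone carries a probability valuation with no barycenter \cite[Section~10.1]{GL}.
\end{example}

\begin{example}[Compactness]
Let $\B$ be the set of pairs $(x,s)\in[0,1]^\nat\times[0,\infty[$ such that
\[
\sum_nx_n\leq s<1+\sum_nx_n,
\]
with the Hausdorff product topology. Since $\sum_nx_n$ is lower semicontinuous, the first inequality defines a closed convex set, in which $\B$ is open and convex. So $\B$ is topological, sober and locally convex-compact. It is linearly separated by the maps $x_n$, $1-x_n$, $s$ and $1+\sum_nx_n-s$, hence it is convenient. Let $p_k\in\B$ have $s=2^k$, its first $2^k$ coordinates $x_n$ equal to $1$, and the others equal to $0$. Then $\sum_{k\geq1}2^{-k}\delta_{p_k}$ has no barycenter, since the finite-valued map $s$ has an infinite integral.
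\end{example}

\begin{theorem}[Weak local convexity]\label{thm:counter}
There is a probability valuation with no barycenter on:
\begin{enumerate}
\item a linearly separated, compact metrizable, topological barycentric algebra $\K$;
\item a linearly separated, stably compact topological cone $\C$.
\end{enumerate}
In particular, neither $\K$ nor $\C$ is weakly locally convex.
\end{theorem}

Both spaces are compact, sober and locally compact, and $\C$ is a counterexample for all three values of $\rast$. We describe the construction here, and leave the topological verifications to Appendix~\ref{app}.

Let $X=\{0,1\}^\nat$. Let $M$ be the space of finite Borel measures on $X$, with the usual Hausdorff topology of weak convergence, and write $|\mu|=\mu(X)$. For $j\geq1$, let $\mathcal P_j$ be the partition of $X$ according to the first $2^j$ digits, and let $P_j(t)$ be the cell that contains $t$. For $\mu\in M$ define
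\[
w_\mu(t)=\prod_{j\geq1}\mu(P_j(t))^{2^{-j}}.
\]
This is a weighted geometric mean. It is monotonic in $\mu$, and $w_{r\mu}=rw_\mu$. For a probability measure, $-\int\log w_\mu\,d\mu$ is a weighted sum of the entropies of the partitions $\mathcal P_j$. Let
\[
\M=\{(\mu,\rho)\in M\times M\mid\rho\leq\mu,\ \rho(\{w_\mu=0\})=0\}.
\]
By monotonicity of $w$, this is a subcone of $M\times M$. We give it the topology induced by the injective, non-linear map
\[
\Phi\colon\M\to M\times M,\qquad\Phi(\mu,\rho)=(\mu,w_\mu\rho).
\]
The effect is that $\rho$ may lose mass in a limit, when $\mu$ spreads out too much. Finally, let $\K=\{(\mu,\rho)\in\M\mid|\mu|=1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
1. By Lemmas~\ref{lem:M} and~\ref{lem:K}, $\K$ is a linearly separated, compact metrizable, topological barycentric algebra, and the affine maps $(\mu,\rho)\mapsto\mu(P)$ and $(\mu,\rho)\mapsto\rho(P)$ are lower semicontinuous for every clopen set $P$.

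For $t\in X$ we have $w_{\delta_t}(t)=1$. So $e(t)=(\delta_t,\delta_t)$ is in $\K$ and $\Phi(e(t))=(\delta_t,\delta_t)$, which shows that $e\colon X\to\K$ is continuous. Let $\lambda$ be the fair coin-tossing measure on $X$, and let $\nu$ be the probability valuation $U\mapsto\lambda(e^{-1}(U))$. Suppose that $(\mu,\rho)$ is a barycenter of $\nu$. For every clopen set $P$,
\[
\mu(P)=\rho(P)=\int\delta_t(P)\,d\lambda(t)=\lambda(P),
\]
so $\mu=\rho=\lambda$. But each factor $\lambda(P_j(t))^{2^{-j}}$ equals $1/2$. Hence $w_\lambda=0$ everywhere, and $(\lambda,\lambda)\notin\M$, a contradiction.

2. Lemma~\ref{lem:C} makes $\C=\M\cup\{\top\}$ a linearly separated, stably compact topological cone, into which $\M$ maps continuously. It also shows that the maps $\mu(P)+|\mu|$ and $\rho(P)+|\mu|$, given the value $\infty$ at $\top$, are linear and lower semicontinuous. Consider the image of $\nu$ in $\C$. Taking $P=\emptyset$ shows that a barycenter would be a pair $(\mu,\rho)$ with $|\mu|=1$. Then $\mu=\rho=\lambda$ as before, which is impossible.

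The last sentence follows from Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{The algebra $\K$ and the cone $\C$}
\label{app}

Convergence in $M$ is convergence on each clopen set. The order of $M$ is closed and can be tested on clopen sets, and the sets $\{|\mu|\leq r\}$ are compact and metrizable. Let $\M_r=\{(\mu,\rho)\in\M\mid|\mu|\leq r\}$. For $|\mu|\leq1$ and $k\geq1$, split $w_\mu=u^k_\mu v^k_\mu$, where
\[
u^k_\mu(t)=\prod_{j\leq k}\mu(P_j(t))^{2^{-j}},\qquad
v^k_\mu(t)=\prod_{j>k}\mu(P_j(t))^{2^{-j}}.
\]
All factors lie in $[0,1]$. As $k$ grows, $u^k_\mu$ decreases to $w_\mu$, and $v^k_\mu$ increases to $1$ on $\{w_\mu>0\}$. On a cell $P\in\mathcal P_k$, the map $u^k_\mu$ has a constant value $u^k_\mu(P)$. This value is continuous in $\mu$, and positive if $\mu(P)>0$.

Everything rests on the following uniform estimate, where $x^+=\max(x,0)$.

\begin{lemma}\label{lem:est}
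If $|\mu|\leq1$ and $|\mu'|\leq1$, then $\int(v^k_{\mu'}-v^k_\mu)^+\,d\mu\leq2^{-k}$.
\end{lemma}
\begin{proof}
For numbers $a_j,b_j\in[0,1]$ we have $(\prod_ja_j-\prod_jb_j)^+\leq\sum_j(a_j-b_j)^+$. For $0<q\leq p\leq1$ and $\eta>0$ we have
\[
p^\eta-q^\eta\leq1-(q/p)^\eta\leq\eta\log(p/q)\leq\eta\,p/q.
\]
For $\mu$-almost every $t$, all the numbers $\mu(P_j(t))$ are positive, and therefore
\[
(v^k_{\mu'}(t)-v^k_\mu(t))^+\leq\sum_{j>k}2^{-j}\,\frac{\mu'(P_j(t))}{\mu(P_j(t))}.
\]
Each ratio has $\mu$-integral at most $|\mu'|\leq1$.
\end{proof}

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item Scalar multiplication on $\M$ is jointly continuous, with the metric topology on the scalars, and each $\M_r$ is compact and metrizable.
\item For each $k$, the map $(\mu,\rho)\mapsto v^k_\mu\rho$ is continuous from $\M_1$ to $M$.
\item The map $((\mu,\rho),\mu')\mapsto w_{\mu'}\rho$ is continuous on the subset of $\M\times M$ where $\mu\leq\mu'$.
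\item Addition on $\M$ is jointly continuous.
\item For every clopen set $P$, the map $\mu(P)$ is continuous on $\M$, and the map $\rho(P)$ is lower semicontinuous.
\end{enumerate}
In particular, $\K$ is a compact metrizable topological barycentric algebra.
\end{lemma}
\begin{proof}
Write $\sigma=w_\mu\rho$, so that $(\mu,\sigma)$ are the coordinates that define the topology.

1. Multiplication by $r$ reads $(\mu,\sigma)\mapsto(r\mu,r^2\sigma)$, which is jointly continuous. The image $\Phi[\M_1]$ consists of all pairs $(\mu,\sigma)$ with $|\mu|\leq1$ and $\sigma\leq w_\mu\mu$; the measure $\rho$ is recovered by dividing $\sigma$ by $w_\mu$ on $\{w_\mu>0\}$. By dominated convergence, $\sigma\leq w_\mu\mu$ holds if and only if $\sigma\leq u^k_\mu\mu$ for all $k$. These conditions are closed, and they imply $|\sigma|\leq1$. So $\M_1$ is compact and metrizable, and so is $\M_r=r\M_1$.

2. Fix $P\in\mathcal P_k$. Where $\mu(P)>0$, the restriction of $v^k_\mu\rho$ to $P$ is $\sigma|_P/u^k_\mu(P)$, which is continuous. It is also continuous at the points where $\mu(P)=0$, because its mass is always at most $\mu(P)$. Now sum over $P$.

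3. Total mass is locally bounded, so by scaling we may assume that $|\mu'|\leq1$. The measure $u^k_{\mu'}v^k_\mu\rho$ depends continuously on $((\mu,\rho),\mu')$, by item~2. Moreover,
\[
w_{\mu'}\rho-u^k_{\mu'}v^k_\mu\rho=u^k_{\mu'}\,(v^k_{\mu'}-v^k_\mu)\,\rho
\]
is a non-negative measure. Its mass is at most $2^{-k}$, by Lemma~\ref{lem:est} and since $\rho\leq\mu$. So our map is a uniform limit of continuous maps.

4. This follows from item~3, since
\[
\Phi(\mu+\mu',\rho+\rho')=(\mu+\mu',\ w_{\mu+\mu'}\rho+w_{\mu+\mu'}\rho').
\]

5. The first claim is clear. On $\M_1$ we have $\rho(P)=\sup_k(v^k_\mu\rho)(P)$, because $\rho$ is concentrated on $\{w_\mu>0\}$. By item~2 this is lower semicontinuous. The general case follows by scaling.
\end{proof}

\begin{lemma}\label{lem:K}
$\K$ is linearly separated.
\end{lemma}
\begin{proof}
Let $x=(\mu_0,\rho_0)$ and $y=(\mu_1,\rho_1)$ be distinct points of $\K$. We need an affine lower semicontinuous map that is larger at $x$ than at $y$. If $\mu_0\neq\mu_1$, then $\mu_0(P)>\mu_1(P)$ for some clopen $P$, since both are probability measures. If $\rho_0\not\leq\rho_1$, then $\rho_0(P)>\rho_1(P)$ for some clopen $P$. In both cases Lemma~\ref{lem:M}, item~5, concludes.

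Otherwise $\mu_0=\mu_1$, and $\rho_1-\rho_0$ is a non-zero measure concentrated on $\{w_{\mu_0}>0\}$. By Egorov's theorem and inner regularity, there is a closed set $F\subseteq X$ such that $\rho_1(F)>\rho_0(F)$ and $\epsilon_k=\sup_F(1-v^k_{\mu_0})$ tends to $0$. For every $(\mu,\rho)\in\K$, Lemma~\ref{lem:est} gives
\[
0\leq\rho(F)-(v^k_\mu\rho)(F)=\int_F(1-v^k_\mu)\,d\rho
\leq\epsilon_k+\int(v^k_{\mu_0}-v^k_\mu)^+\,d\mu\leq\epsilon_k+2^{-k}.
\]
The map $(\mu,\rho)\mapsto(v^k_\mu\rho)(F)$ is upper semicontinuous, by Lemma~\ref{lem:M}, item~2, and since $F$ is closed. Hence so is its uniform limit $\rho(F)$. The map $1-\rho(F)$ is therefore non-negative, affine and lower semicontinuous, and it is larger at $x$ than at $y$.
\end{proof}

By Lemma~\ref{lem:M}, $\M$ is locally compact Hausdorff, and each of its compact subsets lies in some $\M_r$. Let $\C=\M\cup\{\top\}$, and let $\tau$ be the topology of its one-point compactification. Thus a net in $\M$ tends to $\top$ if and only if $|\mu|$ tends to $\infty$. Make $\C$ a cone by $x+\top=\top$, $0\cdot\top=0$, and $r\cdot\top=\top$ for $r>0$. Order $\M$ componentwise, put $\top$ above everything, and call this ordering $\preceq$.

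\begin{lemma}\label{lem:C}
With the topology of $\preceq$-upwards-closed $\tau$-open sets, $\C$ is a linearly separated, stably compact topological cone. For $P$ clopen and $\epsilon>0$, the maps $\mu(P)+\epsilon|\mu|$ and $\rho(P)+\epsilon|\mu|$, given the value $\infty$ at $\top$, are linear and lower semicontinuous.
\end{lemma}
\begin{proof}
We have $(\mu,\rho)\preceq(\mu',\rho')$ if and only if $\mu\leq\mu'$ and $w_{\mu'}\rho\leq w_{\mu'}\rho'$, because $\rho$ and $\rho'$ are then both concentrated on $\{w_{\mu'}>0\}$. By Lemma~\ref{lem:M}, item~3, the graph of $\preceq$ is closed in $\M\times\M$. It is closed in $\C\times\C$ as well, since a net lying above a net that tends to $\top$ also tends to $\top$. So $(\C,\tau,\preceq)$ is a compact pospace. The upwards-closed open sets of a compact pospace form a stably compact topology, whose specialization ordering is the given one, and this construction commutes with products \cite[Chapter~9]{GL13}.

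Addition is monotonic. It is jointly $\tau$-continuous, by Lemma~\ref{lem:M}, item~4, and because masses add up. Hence it is jointly continuous for the new topology. Scalar multiplication is monotonic in both arguments, and jointly $\tau$-continuous for positive scalars. Let $U\neq\C$ be open and $r\cdot x\in U$. Then $r>0$, and $r'\cdot x\in U$ for some $r'\in{]0,r[}$. The open set ${]r',\infty[}\times\{y\mid r'\cdot y\in U\}$ contains $(r,x)$ and is mapped into $U$. So $\C$ is a topological cone.

The maps in the statement are linear and monotonic. They are lower semicontinuous for $\tau$, on $\M$ by Lemma~\ref{lem:M}, item~5, and at $\top$ because of the term $\epsilon|\mu|$. So they are lower semicontinuous on $\C$. Finally, let $x\not\preceq y$, so that $y\neq\top$. If $x=\top$, each of these maps is larger at $x$ than at $y$. Otherwise $\mu(P)$ or $\rho(P)$ is larger at $x$ than at $y$ for some clopen $P$, and it suffices to take $\epsilon$ small enough.
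\end{proof}

\end{document}
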